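\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Recurrence of the vertex-reinforced random walk on strips\\ for weights of order $k^\alpha$, $1/2<\alpha<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the vertex-reinforced random walk on $\Z\times\Gamma$, where $\Gamma$ is any finite connected graph, with a nondecreasing weight of order $k^\alpha$, $1/2<\alpha<1$. We prove that almost surely the walk visits every site infinitely often, and that the time it needs to reach distance $n$ grows, in probability, faster than any power of $n$. No assumption is made on the strength of the reinforcement. For these weights, this settles on every strip the recurrence question that Volkov (2006) raised on the line.
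\end{abstract}

\section{Introduction}

The vertex-reinforced random walk, introduced by Pemantle \cite{Pe}, jumps to a neighbouring site with probability proportional to $w(k)$, where $k$ is the number of earlier visits to that site. When $w$ is linear, the walk on $\Z$ has finite range \cite{PV} and ends up on five sites \cite{Ta}. When $\sum1/w(k)<\infty$, localization is known on general graphs of bounded degree, see \cite{CT}. Sublinear weights behave differently. Volkov \cite{Vo} proved that the range on $\Z$ is infinite when $w(k)$ is of order $k^\alpha$ with $\alpha<1$, and asked whether the walk is then recurrent.

For $\alpha<1/2$, Schapira \cite{Sc} obtained a zero--one law, and recurrence for nondecreasing weights was proved by Chen and Kozma \cite{CK} and by Singh \cite{Si14}. The case $1/2\le\alpha<1$ was solved very recently by Qin \cite{Qin}. These proofs depend on the absence of cycles. On $\Z$, the resistance between a fixed site and the walker is a supermartingale \cite{CK}, and walks can be coupled monotonically \cite{Qin}. Neither tool is available on a ladder. To our knowledge, no recurrence theorem has been published for these weights on an infinite graph with cycles.

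Strips are the classical first test for a reinforced walk beyond trees: see Sellke \cite{Se} and Kious, Schapira and Singh \cite{KSS} for the once-reinforced walk, and Merkl and Rolles \cite{MR} for linear edge reinforcement. The results of \cite{KSS,MR} restrict the strength of the reinforcement. Here we prove recurrence of the vertex-reinforced walk on every strip, for every nondecreasing weight of order $k^\alpha$ with $1/2<\alpha<1$.

The proof combines two techniques. The first turns the local times into an approximately deterministic system by means of Green function martingales, one for each pole. This was done by Singh \cite{Si26} and by Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} for the centrally excited walk, with the Green function of simple random walk. Ours belongs to an electrical network that changes with the walk, as do the networks in \cite{CK,KSS}. The second is a discrete form of the method of moving planes \cite{GNN}, used to locate the blow-up of semilinear heat equations in \cite{FM}.

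\paragraph{Scope.} We do not treat $\alpha\le1/2$, since the convergence of $\sum1/w(k)^2$ is used throughout. Nor do we treat $\Z^d$ for $d\ge2$: we need that a bounded set of sites can separate the walk from its past.

\section{Model and main result}

Let $\Gamma$ be a finite connected simple graph of diameter $D$. We work on the Cartesian product $\Z\times\Gamma$. For $x=(i,\gamma)$ we write $\pi(x):=i$ and $x+k:=(i+k,\gamma)$. The set $L_i:=\{i\}\times\Gamma$ is called a \emph{layer}, and the edges $\{x,x+1\}$ are called \emph{horizontal}. Fix a nondecreasing sequence $(w(k))_{k\ge0}$ such that
\begin{equation}\label{eq:w}
c_1(1+k)^\alpha\le w(k)\le c_2(1+k)^\alpha\qquad\text{for some }c_1,c_2>0\text{ and }\tfrac12<\alpha<1 .
\end{equation}
The walk starts from a site $o\in L_0$. If $N_k(y)$ is the number of its visits to $y$ at times $0,\dots,k$, then
\[
\Pp(X_{k+1}=y\mid X_0,\dots,X_k)=\frac{w(N_k(y))}{\sum_{y'\sim X_k}w(N_k(y'))},\qquad y\sim X_k .
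\]

\begin{theorem}[Recurrence on strips]\label{thm:main}
Assume \eqref{eq:w}.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, every site of $\Z\times\Gamma$ is visited infinitely often.
\item Let $K>0$. With probability tending to $1$ as $n\to\infty$, before reaching $L_{-n}\cup L_n$ the walk makes at least $n^K$ steps and visits each site $x$ with $|\pi(x)|\le\sqrt n$ at least $\log n$ times.
\end{enumerate}
\end{theorem}

The proof goes as follows. We attach a clock to each site and show that well connected sites have nearly equal clocks (Proposition~\ref{prop:green}). We deduce that new sites are eventually discovered only from sites of very large weight (Proposition~\ref{prop:front}). From then on the noise is so small that, for a layer used as a mirror, each site on the right is visited no more often than its image on the left (Proposition~\ref{prop:mirror}). Thus the walk cannot advance without revisiting the region it came from.

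We normalize $w(0)=1$ and put
\[
p:=\frac\alpha{1-\alpha}>1,\qquad\kappa:=1-\frac1{2\alpha}\in(0,\tfrac12),\qquad j:=2D+2 .
\]
The letters $c,C$ stand for positive constants whose values may vary. They depend only on $\Gamma$, $w$ and the fixed exponents in the statement at hand. We always assume that $n$ is large, and \emph{with high probability} means with probability tending to $1$ as $n\to\infty$.

\section{Proof of the main result}

\subsection*{Step 1. Continuous time, heights and clocks}

We use Rubin's construction, see \cite{Da}. Let $(E_{y,k})_{k\ge0}$ be independent standard exponential variables for all sites $y$, except that $E_{o,0}:=0$. Put
\[
V_y(k):=\sum_{i<k}\frac{E_{y,i}}{w(i)},\qquad W(k):=\sum_{i<k}\frac1{w(i)} .
\]
Let $\ell_t(x)$ be the time spent at $x$ up to time $t$, and let
\[
z_t(y):=\sum_{x\sim y}\ell_t(x).
\]
The walk makes its $k$th visit to $y$ at the instant when $z_t(y)$ reaches $V_y(k)$. From now on $X_t$, $N_t$ and the natural filtration $\F_t$ refer to this continuous-time process. It jumps to a neighbour $y$ at rate $w_t(y):=w(N_t(y))$, the \emph{weight} of $y$, so its jump chain is the reinforced walk. It does not explode, because $\sum1/w(k)=\infty$.

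The \emph{height} of $y$ is $u_t(y):=1+W(N_t(y))$. By \eqref{eq:w},
\begin{equation}\label{eq:orders}
w_t(y)\asymp u_t(y)^p,\qquad 1+N_t(y)\asymp u_t(y)^{p+1}.
\end{equation}
Since $N_t(x)\le1+\sum_{y\sim x}N_t(y)$, we have
\begin{equation}\label{eq:S}
S_t(x):=\sum_{y\sim x}w_t(y)\ge c\,w_t(x).
\end{equation}
The $k$th sojourn at $x$ lasts $E'_{x,k}/S_t(x)$, where $S_t(x)$ is constant during the sojourn. The variables $E'_{x,k}$, $k\ge1$, are independent standard exponentials, once we draw independently those that are never used. The \emph{clock} of $x$ is
\[
\theta_t(x):=\int_0^t\frac{\dd\ell_s(x)}{w_s(x)} .
\]
We write $\theta_{s,t}:=\theta_t-\theta_s$, $\ell_{s,t}:=\ell_t-\ell_s$, and $\theta_{s,t}(B):=\sum_{x\in B}\theta_{s,t}(x)$.

For $h\ge2$, call $y$ \emph{$h$-regular} if
\[
\sup_k|V_y(k)-W(k)|\le h-1,\qquad E'_{y,k}\le h+2\log k\ \ (k\ge1),\qquad\sum_{1\le i<k}E'_{y,i}\ge\frac k4\ \ (k\ge h).
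\]

\begin{lemma}\label{lem:basic}
A site fails to be $h$-regular with probability at most $Ce^{-ch}$. The same bound holds conditionally on $\F_\sigma$, for a stopping time $\sigma$, if the site is at distance at least $2$ from the sites visited by time $\sigma$. If $x\sim y$ are $h$-regular, then for all $t$,
\begin{align}
|u_t(x)-z_t(x)|&\le h,\label{eq:uz}\\
\theta_{t,\infty}(x)&\le Ch\,w_t(x)^{-\kappa},\label{eq:fuel}\\
u_t(y)&\ge\frac{N_t(x)}{4S_t(x)}-h\qquad\text{if }N_t(x)\ge h.\label{eq:flood}
\end{align}
The first two bounds only use the regularity of $x$. For every site $x$ and every stopping time $\sigma$,
\begin{equation}\label{eq:meanfuel}
\E[\theta_{\sigma,\infty}(x)\mid\F_\sigma]\le C\,u_\sigma(x)^{1-p}.
\end{equation}
Finally, the range is almost surely infinite.
\end{lemma}

\begin{proof}
For a standard exponential $E$ and $|a|\le1/2$ we have $\E e^{a(E-1)}\le e^{a^2}$. As $\sum1/w(k)^2<\infty$, Doob's inequality gives an exponential tail for $\sup_k|V_y(k)-W(k)|$. The two other conditions follow from union bounds. The variables of a site at distance at least $2$ from the range are independent of the past.

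The bound \eqref{eq:uz} comes from $V_x(N_t(x))\le z_t(x)<V_x(N_t(x)+1)$. By \eqref{eq:S}, the $k$th sojourn at $x$ adds at most $CE'_{x,k}/w(k)^2$ to its clock. Summing over $k\ge N_t(x)$ gives \eqref{eq:fuel}, because $\alpha\kappa<2\alpha-1$. It also gives \eqref{eq:meanfuel}, because $(1+N)^{1-2\alpha}\asymp u^{1-p}$. Since $S_t(x)$ is nondecreasing, $\ell_t(x)\ge N_t(x)/(4S_t(x))$ when $N_t(x)\ge h$, and \eqref{eq:flood} follows from \eqref{eq:uz}.

If the range were finite, the largest height $Z_t$ would tend to infinity. By \eqref{eq:flood} and \eqref{eq:orders}, for fixed $a>0$ and large $t$, the neighbours of a site of height at least $aZ_t$ would have height at least $ca^{p+1}Z_t$. Iterating this a fixed number of times leads outside the range, a contradiction.
\end{proof}

\noindent\textbf{Heuristic for the theorem.} We have $\dd z_t(y)=\sum_{x\sim y}w_t(x)\dd\theta_t(x)$, and $w_t(x)$ is nearly an increasing function of $z_t(x)$, of order $z_t(x)^p$. If all clocks were equal, this would be a cooperative system of differential equations that commutes with reflections in layers. An inequality between the two sides of a layer would then persist forever. The difficulty is that $p>1$, so the system blows up and amplifies every error. We therefore need the total error in $z$ to be smaller than an initial margin between the two sides.

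\subsection*{Step 2. Comparing the clocks through Green martingales}

Give the edge $\{x,y\}$ the conductance $c_t(x,y):=w_t(x)w_t(y)\ge1$. The walk jumps from $x$ to $y$ at rate $c_t(x,y)$ per unit of $\theta(x)$. Let $R_t(x,B)$ be the effective resistance between $x$ and $B$ in this network. It is nonincreasing in $t$. We refer to \cite{LP} for basic facts on electrical networks.

\begin{proposition}[Control of one clock by others]\label{prop:green}
Let $\sigma$ be a stopping time. Let $B$ be a finite nonempty set, $x\notin B$ and $R\ge R_\sigma(x,B)$, all $\F_\sigma$-measurable. Let $U$ be the component of $x$ in the complement of $B$. Let $\eps\in(0,1/2]$ and $\lambda,v\ge1$. With conditional probability at least $1-e^{-\lambda}$ given $\F_\sigma$,
\[
\theta_{\sigma,t}(x)\le(1+\eps)\,\theta_{\sigma,t}(B)+\frac{CR}\eps\Big(\lambda+v\log\big(2+R^{-1}\big)\Big)
\]
for all $t\ge\sigma$ such that at most $v$ sites of $U$ are visited during $[\sigma,t]$.
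\end{proposition}

\begin{proof}
The network at time $t$ is recurrent. Let $g_t$ be its Green function with pole $x$, killed on $B$, that is, the voltage of the unit current from $x$ to $B$. Then $0\le g_t\le R$, $g_t=0$ off $U$, and the current through each edge is at most $1$. The sum $\sum_{y'\sim y}c_t(y,y')(g_t(y')-g_t(y))$ equals $-1$ at $x$, lies in $[0,1]$ on $B$, and vanishes elsewhere.

Put $f_t:=1+\eps g_t/R\in[1,1+\eps]$. The process
\[
M_t:=\prod_{\sigma<s\le t}\frac{f_{s-}(X_s)}{f_{s-}(X_{s-})}\;\exp\bigg(-\int_\sigma^t\sum_{y\sim X_s}w_s(y)\Big(\frac{f_s(y)}{f_s(X_s)}-1\Big)\dd s\bigg)
\]
is a nonnegative local martingale started from $1$. Hence $\sup_t\log M_t\le\lambda$ with conditional probability at least $1-e^{-\lambda}$. The product telescopes, except for the changes of $f$ at the position of the walker. This gives
\[
\log M_t\ge-1+\frac\eps R\Big(\frac{\theta_{\sigma,t}(x)}{1+\eps}-\theta_{\sigma,t}(B)-J_t\Big),\qquad J_t:=\sum_{\sigma<s\le t}|g_s(X_s)-g_{s-}(X_s)| .
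\]

It remains to bound $J_t$. Only jumps to sites $y\in U$ contribute, and such a jump changes only the weight $\omega$ of $y$. Increase $\omega$ continuously, and let $g^y$ be the Green function with pole $y$ killed on $B$. The resolvent identity gives
\[
\omega\,\frac{\partial g(y)}{\partial\omega}=-\sum_{y'\sim y}c(y,y')\big(g^y(y)-g^y(y')\big)\big(g(y)-g(y')\big).
\]
The numbers $c(y,y')(g^y(y)-g^y(y'))$ are nonnegative with sum $1$, and $|g(y)-g(y')|\le\min(R,1/\omega)$. So all the jumps to $y$ together contribute at most
\[
\int_1^\infty\min(R,1/\omega)\frac{\dd\omega}\omega\le CR\log(2+R^{-1}).
\]
Summing over at most $v$ sites finishes the proof.
\end{proof}

Let $\tau_i$ be the hitting time of $L_i$, and let $T:=\tau_n\wedge\tau_{-n}$, which is finite. Put $\Lambda:=\{x:|\pi(x)|\le2n\}$.

\begin{lemma}[The good event]\label{lem:good}
For a suitable constant $C_0$, the following event $\G_n$ has high probability.
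\begin{enumerate}[label=(\alph*)]
\item Every site of $\Lambda$ is $(C_0\log n)$-regular. In particular $\theta_\infty(x)\le n$ on $\Lambda$.
\item At most $n^{19/20}$ sites $y\in\Lambda$ have $E_{y,0}\le n^{-1/10}$.
\item For all distinct $x,y\in\Lambda$, all $s\le t\le T$, and all $\eps,R\in(0,1/2]$ with $R\ge R_s(x,y)$,
\begin{equation}\label{eq:sync}
\theta_{s,t}(x)\le(1+\eps)\,\theta_{s,t}(y)+\eps^{-1}n^2R\log(1/R).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from Lemma~\ref{lem:basic} and (b) from Markov's inequality. For (c), take integers $1\le i\le k$ and $1\le m\le n2^k+1$. Apply Proposition~\ref{prop:green} with $B=\{y\}$, $R=2^{-k}$, $\eps=2^{-i}$, $\lambda=nk$, $v=|\Lambda|$, and $\sigma$ the first time at which $R_\sigma(x,y)\le2^{-k}$ and $\theta_\sigma(x)\ge m2^{-k}$. The sum of the failure probabilities over $x,y,i,k,m$ tends to $0$.

Given $s,t,\eps,R$, choose $k$ with $2^{-k-1}<R\le2^{-k}$. If $\eps<2^{-k}$, the right side of \eqref{eq:sync} exceeds $n$ and we use (a). Otherwise choose $2^{-i}\in(\eps/2,\eps]$ and $m=\lfloor2^k\theta_s(x)\rfloor+1$. Then $\sigma\ge s$ and $\theta_{s,\sigma\wedge t}(x)\le2R$, and \eqref{eq:sync} follows.
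\end{proof}

\subsection*{Step 3. From a high site to a high layer}

A site can only become high if a neighbour spends a long time next to it, and that neighbour then raises all its other neighbours too. Iterating this remark gives a ball of high sites.

\begin{lemma}[A high ball]\label{lem:ball}
There is a constant $K_0$ such that, on $\G_n$, the following holds. If $t\le T$ and $u:=u_t(y)\ge n^{K_0}$, then there is a ball of radius $j$, whose centre is within distance $j+1$ of $y$, on which $u_t\ge u^{1/(5p^2)}$.
\end{lemma}

\begin{proof}
Say that $x$ has an \emph{$(\omega,\vartheta)$-spell} if there is an interval $[a,b]\subset[0,t]$ with $w_a(x)\ge\omega$ and $\theta_{a,b}(x)\ge\vartheta$. This forces $\vartheta\le n$.

By \eqref{eq:uz}, some $x_0\sim y$ has $\ell_t(x_0)\ge cu$. Hence, for some $k\ge0$, the walk spends time at least $cu/(k+1)^2$ at $x_0$ while its weight lies in $[2^k,2^{k+1})$. Put $\omega_0:=2^k$. Then $x_0$ has an $(\omega_0,\vartheta_0)$-spell with $\vartheta_0=cu/((k+1)^2\omega_0)$. Since $\vartheta_0\le n$, we get $\omega_0\ge\sqrt u$. Also $\vartheta_0\ge\omega_0^{-2}$.

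Let $F:=\omega_0^\eta$, where $\eta>0$ is a small constant chosen below, and take $K_0$ so large that $F\ge n^3$. All parameters $\omega,\vartheta$ below lie between $\omega_0^{-C}$ and $\omega_0^C$, so their logarithms are $F^{o(1)}$. We use two rules.

\smallskip
\emph{Backward rule. If $x$ has an $(\omega,\vartheta)$-spell with $\omega\ge F^{2p}$, then some neighbour $x'$ has an $(\omega',\vartheta')$-spell with}
\[
\vartheta'\ge\vartheta/F,\qquad\omega'\vartheta'\ge\omega^{1/p}/F,\qquad\omega'\le\omega^{1/p}/\vartheta .
\]
Let $[a,b]$ be the spell. By \eqref{eq:uz}, some $x'\sim x$ has $\ell_a(x')\ge\lambda:=c\,\omega^{1/p}$, where we take $c\le1$. Suppose first that $w_a(x')\ge\lambda/\vartheta$. Then \eqref{eq:sync} with $\eps=1/2$ and $R=\vartheta/(\omega\lambda)$ gives $\theta_{a,b}(x')\ge\vartheta/2$, so $x'$ has a $(\lambda/\vartheta,\vartheta/2)$-spell. Otherwise, split $[0,a]$ according to the dyadic range of the weight of $x'$. For some $k$ with $2^k\le\lambda/\vartheta$, the walk spends time at least $\lambda':=\lambda/(1+\log_2(\lambda/\vartheta))$ at $x'$ with weight in $[2^k,2^{k+1})$. This gives a $(2^k,\lambda'2^{-k-1})$-spell, as required.

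\smallskip
\emph{Forward rule. If $x'$ has an $(\omega',\vartheta')$-spell with $\lambda:=\omega'\vartheta'\ge F$, then every neighbour of $x'$ has a $(\lambda^p/F,\vartheta'/F)$-spell.}

Once the clock of $x'$ has advanced by $\vartheta'/2$ in the spell, we have $\ell(x')\ge\lambda/2$. By \eqref{eq:uz}, each neighbour then has weight at least $c\lambda^p$. Apply \eqref{eq:sync} to the rest of the spell with $\eps=1/2$ and $R=C\vartheta'/\lambda^{p+1}$. It shows that the clock of that neighbour advances by at least $\vartheta'/4$.

\smallskip
Apply the backward rule $j$ times. We get a walk $x_0,\dots,x_j$ with $(\omega_i,\vartheta_i)$-spells, where $\omega_{i+1}\ge\omega_i^{1/p}/F^2$. We claim that there are constants $C_i$, independent of $\eta$, such that every endpoint of a walk of length $j-i$ from $x_j$ has an $(\omega_iF^{-C_i},\vartheta_iF^{-C_i})$-spell. This is trivial for $i=j$. The step from $i+1$ to $i$ is the forward rule, together with $(\omega_{i+1}\vartheta_{i+1})^p\ge\omega_iF^{-p}$ and $\vartheta_{i+1}\ge\vartheta_i/F$. For $\eta$ small enough, the size conditions of both rules hold in all these applications.

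Every site within distance $j$ of $x_j$ is the endpoint of a walk of length $j$ or $j-1$ from $x_j$. For small $\eta$, its weight is therefore at least $\omega_0^{1/(2p)}\ge u^{1/(4p)}$. We conclude with \eqref{eq:orders}.
\end{proof}

We also need a version that applies to smaller heights and loses little in the exponent. Put $m_n:=\lceil(\log\log n)^2\rceil$.

\begin{lemma}[A high layer]\label{lem:layer}
Fix $K\ge1$ and $\delta\in(0,1/2)$. On $\G_n$, let $t\le T$ and $u_t(y)\ge H$, where $\log\log n\le H\le n^K$. Suppose that all sites within distance $m_n$ of $y$ are $H^{1/3}$-regular. Then $u_t\ge H^{1-\delta}$ on some layer within distance $m_n$ of $y$.
\end{lemma}

\begin{proof}
Let $K':=\max(K_0,5p^2K)$. If a site within distance $m_n/2$ of $y$ has height at least $n^{K'}$, apply Lemma~\ref{lem:ball} and take the layer of the centre of the ball.

Otherwise, fix a small $\eta>0$ and let $x_*$ maximize $(1+\eta)^{-\operatorname{dist}(x,y)}\log u_t(x)$ over the ball of radius $m_n/2$ around $y$. Then $Z:=u_t(x_*)\ge H$ and $\operatorname{dist}(x_*,y)\le C\log\log n$. So all sites within distance $D+1$ of $x_*$ have height at most $Z^{1+\eta'}$, where $1+\eta'=(1+\eta)^{D+1}$. Suppose that a site within distance $D$ of $x_*$ has height at least $Z^{1-\beta}$, with $\beta\le1/2$. By \eqref{eq:flood}, its neighbours have height at least
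\[
cZ^{1-(p+1)\beta-p\eta'}-Z^{1/3}.
\]
If $\eta$ is small enough, $D$ iterations give $u_t\ge Z^{1-\delta}$ on the layer of $x_*$.
\end{proof}

\subsection*{Step 4. New sites are discovered from heavy sites}

Let $\sigma_y$ be the time of the first visit to $y$. The \emph{parent} of $y\ne o$ is the site from which this visit is made, and the \emph{entry weight} of $y$ is the weight of its parent at time $\sigma_y$. The \emph{front} at time $t$ is $\max_{s\le t}\pi(X_s)$.

\begin{proposition}[Structure of the front]\label{prop:front}
For each large enough $K$, the following statements hold with high probability.
\begin{enumerate}[label=(\roman*)]
\item If $\pi(y)\ge n^{2/3}$ and $\sigma_y\le T$, then $y$ has entry weight at least $n^K$, and $y-2$ has height at least $n$ just before $\sigma_y$.
\item If $i\ge n^{2/3}$ and $\tau_{i+j+1}\le T$, then every site of $L_i$ is visited before $\tau_{i+j+1}$.
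\end{enumerate}
\end{proposition}

The idea is that a high layer has little clock left, by \eqref{eq:meanfuel}, and this limits the clocks of all sites to its right. Fix $A\ge30+3p$ and put $h(\rho):=\rho^{(A+1/8)/(p-1)}$. For an integer $\rho$, a time at which the front equals $f$ is called \emph{$\rho$-good} if there is $i\ge0$ with $f-2\rho\le i\le f$ such that
\begin{itemize}
\item all sites of $L_i$ have height at least $h(\rho)$;
\item all visited sites to the right of $L_i$ have entry weight at least $\rho^{A-4}$.
\end{itemize}
The leftmost such layer is the \emph{barrier}. Put $\rho_0:=\lceil(\log\log n)^3\rceil$.

\begin{lemma}[Doubling the scale]\label{lem:step}
Let $\rho_0\le\rho\le n$. Let $\sigma\le T$ be a $\rho$-good stopping time with front $f$ and barrier $B$, and let $\tau:=\tau_{f+3\rho}\wedge T$. Outside an event of conditional probability at most $C\rho^{-1/8}$, the following holds on $\G_n$.
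\begin{enumerate}[label=(\roman*)]
\item Every site to the right of $B$ first visited during $(\sigma,\tau]$ has entry weight at least $\rho^{A-3}$.
\item If $\tau<T$, then $\tau$ is $2\rho$-good, and its barrier is at least $\rho/2$ layers behind the front.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:meanfuel} and Markov's inequality, we may assume that $\theta_{\sigma,\infty}(B)\le\rho^{-A}$. By Lemma~\ref{lem:basic}, we may assume that the sites of the layers $f+2,\dots,f+3\rho$ are $\rho$-regular.

Put $b:=\rho^{A-4}$. Let $\zeta$ be the first time after $\sigma$ at which a site to the right of $B$ is discovered with entry weight less than $\rho b$. Before $\zeta$, and up to $\tau$, the successive parents of a visited site $x$ to the right of $B$ lead to $B$ in at most $C\rho$ steps, and they all have weight at least $b$. Hence
\[
R_s(x,B)\le\frac{C\rho}{b^2}+\frac1{b\,w_s(x)} .
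\]
Apply Proposition~\ref{prop:green} with $\eps=1/2$, $\lambda=\rho$ and $v=C\rho$. For a given stopping time $s\ge\sigma\vee\sigma_x$, outside an event of probability $e^{-\rho}$,
\begin{equation}\label{eq:local}
\theta_{s,t}(x)\le2\theta_{s,t}(B)+\frac{\rho^3}{b^2}+\frac{\rho^2}{b\,w_s(x)}\qquad\text{whenever }s\le t\le\tau\wedge\zeta .
\end{equation}
We use this for a polynomial number (in $\rho$) of pairs $(x,s)$, and assume that it holds for all of them.

\smallskip
(i) For each $k\ge0$ with $2^k\le\rho b$, take for $s$ the first time $s\ge\sigma\vee\sigma_x$ with $w_s(x)\ge2^k$. During $[\sigma,\tau\wedge\zeta]$, the time spent at $x$ while its weight is less than $\rho b$ is then at most
\begin{equation}\label{eq:light}
\sum_{2^k\le\rho b}2^{k+1}\Big(2\rho^{-A}+\frac{\rho^3}{b^2}+\frac{\rho^2}{b2^k}\Big)\le C\rho^{-3}.
\end{equation}
The sites of $B$ have weight larger than $\rho b$, and unvisited sites have weight $1$. So the compensator of the jump $\zeta$ is at most $C\rho^{-2}$ at time $\tau\wedge\zeta$. The probability that $\zeta$ occurs with so small a compensator is at most $C\rho^{-2}$. We may thus assume that $\zeta>\tau$, which is (i).

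\smallskip
(ii) Assume $\tau<T$ and put $H:=\rho^{(A+1/2)/(p-1)}$. We claim that some site in the layers $f+\rho,\dots,f+2\rho$ has height larger than $H$ at time $\tau$. Suppose not.

Let $q_t(x)$ be the time spent at $x$ up to time $t$ while its weight is at least $b$. Let $y$ lie strictly between $L_{f+\rho}$ and $L_{f+2\rho}$, and let $t\le\tau$. If $w_t(y)\ge b$, then $u_t(y)\ge c\rho^3$, so \eqref{eq:uz} and \eqref{eq:light} give $u_t(y)\le2\sum_{x\sim y}q_t(x)$. Since $w_t(y)\le CH^{p-1}u_t(y)$,
\begin{equation}\label{eq:linear}
w_t(y)\le C\rho^{A+1/2}\sum_{x\sim y}q_t(x)\qquad\text{if }w_t(y)\ge b .
\end{equation}
Let $M:=\lceil\rho^{3/4}\rceil$. Cut $[\sigma,\tau]$ by stopping times $\sigma=t_0\le\dots\le t_M=\tau$ so that $\theta_{t_m,t_{m+1}}(B)\le\rho^{-A}/M$ for each $m$. Apply \eqref{eq:local} from the first time $s\ge t_m$ with $w_s(y)\ge b$. During $[t_m,t_{m+1}]$, while the weight of $y$ is at least $b$, its clock advances by at most $3\rho^{-A}/M$. With \eqref{eq:linear},
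\[
q_{t_{m+1}}(y)-q_{t_m}(y)\le\frac{C\rho^{1/2}}M\sum_{x\sim y}q_{t_{m+1}}(x).
\]
Let $i_*:=f+\lfloor3\rho/2\rfloor$ and $Q_m:=\sum_ye^{-|\pi(y)-i_*|}q_{t_m}(y)$, the sum being over the same sites $y$. On the two boundary layers $q\le H+\rho$, by \eqref{eq:uz}. Therefore
\[
Q_0=0,\qquad Q_{m+1}-Q_m\le\frac{C\rho^{1/2}}M\big(Q_{m+1}+He^{-\rho/2}\big).
\]
It follows that $Q_M\le H\exp(-\rho/2+C\rho^{1/2})$. By \eqref{eq:linear}, no site of $L_{i_*}$ has weight at least $b$ at time $\tau$. This contradicts (i) at time $\tau_{i_*+1}$, and proves the claim.

Choose $\delta$ with $(1-\delta)(A+1/2)>A+1/8$. Lemma~\ref{lem:layer} gives a layer with index in $[f+\rho/2,f+5\rho/2]$ on which $u_\tau\ge H^{1-\delta}\ge h(2\rho)$. By (i), the visited sites to its right have entry weight at least $\rho^{A-3}\ge(2\rho)^{A-4}$.
\end{proof}

The next lemma starts the iteration. It is the reason why no assumption on the strength of the reinforcement is needed.

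\begin{lemma}[A first good time]\label{lem:start}
Let $r:=\lceil\sqrt n\rceil$. With high probability, either $T<\tau_{3r}$ or there is a $\rho_0$-good time before $\tau_{3r}$.
\end{lemma}

\begin{proof}
Call $i\in[r,2r]$ \emph{gentle} if $\tau_i<\infty$ and $X_{\tau_i}$ has entry weight at most $n^{1/4}$. At such a time the walk steps to $L_{i+1}$ with probability at least $cn^{-1/4}$. It may then repeat a fixed tour of $L_{i+1}\cup L_{i+2}$ until all heights there exceed $h(\rho_0)$. This takes $(\log\log n)^C$ steps, so it has probability $n^{-o(1)}$, and it ends at a $\rho_0$-good time. Using every third value of $i$, the probability that all $i$ are gentle and that no good time occurs is at most $(1-n^{-1/3})^{r/4}$, which tends to $0$.

Now suppose that $\G_n$ holds, that $\tau_{3r}\le T$, and that some $i$ is not gentle. By Lemma~\ref{lem:layer}, at time $\tau_i$ some layer within distance $m_n+1$ of $L_i$ has all heights at least $n^{1/(10p)}$. This was already true at the last visit to that layer. So the following stopping time $\sigma$ occurs before $\tau_{2r}$: the first time at which the walk stands on a layer $B=L_k$, with $r/2\le k\le2r$, all of whose heights are at least $n^{1/(10p)}$, while the front is at most $k+2m_n$.

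We follow the walk from $\sigma$ to $\tau:=\tau_{k+6m_n}$. Put $v:=\log n$ and $\Theta_l:=n^{-(p-1)/(20p)}v^{7l}$. By \eqref{eq:meanfuel}, $\theta_{\sigma,\infty}(B)\le\Theta_0$ with high probability. Let $s_0:=\sigma$, and let $s_1<s_2<\cdots$ be the times up to $\tau$ at which the walk enters a site to the right of $B$ that it has not visited since $\sigma$. There are at most $Cm_n$ of them.

Suppose that, at time $s_l$, the $l$ sites entered so far have resistance at most $\Theta_l$ to $B$. This is vacuous for $l=0$. By Proposition~\ref{prop:green} with $\lambda=v$, outside an event of probability $Cm_n/n$, the clock of each of them advances by at most $v^3\Theta_l$ during $[s_l,\tau]$. Edges are crossed at a rate equal to their conductance per unit of clock. So, outside a further event of probability $Cm_nv^{-3}$, the edge crossed at time $s_{l+1}$ has conductance at least $1/(v^6\Theta_l)$ just before the jump. The new site then has resistance at most $\Theta_l+v^6\Theta_l\le\Theta_{l+1}$ to $B$.

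This induction succeeds for all $l$ with high probability. Since $v^{Cm_n}=n^{o(1)}$, every site beyond $L_{k+2m_n}$ discovered by time $\tau$ has entry weight at least $n^c$. In particular, some site of $L_{k+4m_n}$ has height at least $n^c$. Lemma~\ref{lem:layer} gives a layer with index in $[k+3m_n,k+5m_n]$ on which $u_\tau\ge n^c\ge h(\rho_0)$. Thus $\tau$ is $\rho_0$-good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:front}]
We may assume that $\G_n$ holds and that $\tau_{3r}\le T$. Starting from the first $\rho_0$-good time, apply Lemma~\ref{lem:step} with $\rho_k=2^k\rho_0$, $k=0,1,\dots$, until time $T$. The total failure probability is at most $C\rho_0^{-1/8}$, which tends to $0$.

During stage $k$ the front is at most $3r+6\rho_k$. So a site $y$ with $\pi(y)\ge n^{2/3}$ can only be discovered in a stage with $\rho_k\ge n^{2/3}/7$, and the barrier is then at least $\rho_k/4$ layers behind the front. Take $A$ large in terms of $K$. We conclude that $y$ has entry weight at least $n^K$, provided that the front at time $\sigma_y$ is at most $\pi(y)+j$.

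For such a site $y$, apply Lemma~\ref{lem:ball} to its parent just before $\sigma_y$. If $K$ is large, we get a ball of radius $j$ on which all heights are at least $n$, with centre within distance $j+2$ of $y$. The ball does not contain $y$, which is unvisited. So the horizontal distance from $y$ to the centre lies in $[j+1-D,j+2]$. If the centre is to the left of $y$, the ball contains $y-2$ and the whole layer $L_{\pi(y)-j-1}$. If it is to the right, the ball contains $y+2$.

When $y=X_{\tau_{i+j+1}}$, the centre must be to the left. This proves (ii), and (ii) shows that the proviso on the front always holds. Finally, we prove the statement on $y-2$ by induction on the order of discovery. If the centre were to the right, $y+2$ would have been discovered before $y$. The induction hypothesis for $y+2$ would then say that $y$ was already visited, which is absurd.
\end{proof}

\subsection*{Step 5. Reflection in a layer}

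From now on the argument is deterministic. We assume that $\G_n$ holds, that $T=\tau_n$, and that the conclusions of Proposition~\ref{prop:front} hold with some $K>10/\kappa$.

For an integer $P\ge n/8$, let $y^P$ be the image of $y$ under the reflection in $L_P$. Put $\mu:=(\log n)^2$. Among the sites $y$ such that
\[
\pi(y)>P,\qquad\sigma_y\le T,\qquad z_{\sigma_y}(y^P)<\mu,
\]
the first to be visited is called the \emph{spoiler} of $P$. Let $\zeta_P$ be the time of its first visit, with $\zeta_P:=T$ if there is no spoiler.

By Proposition~\ref{prop:front}(i), the sites $y-2,y-4,\dots$ with first coordinate at least $n^{2/3}$ all have height at least $n$ before $\sigma_y$. This has two consequences. First, by \eqref{eq:uz}, a spoiler $y$ satisfies $\pi(y^P)<n^{2/3}$. Second, if $P<P'$ and $P'$ has a spoiler $y$, then $y-2(P'-P)$ lies to the right of $L_P$, is visited before $y$, and is reflected by $L_P$ to $y^{P'}$. Hence
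\begin{equation}\label{eq:monotone}
\zeta_P\le\zeta_{P'}\ \text{ for }P<P',\quad\text{with strict inequality if $P'$ has a spoiler.}
\end{equation}

\begin{proposition}[The left side dominates]\label{prop:mirror}
Let $P\ge n/8$ and $\pi(y)>P$. Then
\begin{align}
N_t(y^P)&\ge N_t(y)&&\text{for }t<\zeta_P,\label{eq:order}\\
\ell_{s,t}(y^P)&\ge\ell_{s,t}(y)-1/n&&\text{for }s\le t\le\zeta_P.\label{eq:increments}
\end{align}
\end{proposition}

\begin{proof}
Fix $P_0\ge n/8$. Let $t_*$ be the first time before $\zeta_{P_0}$ at which \eqref{eq:order} fails for some $P\ge P_0$ and some $y$, with $t_*:=\zeta_{P_0}$ if there is none. We prove \eqref{eq:increments} up to $t_*$ for all $P\ge P_0$, and then show that $t_*=\zeta_{P_0}$.

\smallskip
\emph{A resistance bound.} Let $t<t_*$, and let $y$ be a visited site with $\pi(y)>P$. We claim that
\begin{equation}\label{eq:res}
R_t(y,y^P)\le\frac{Cn}{w_t(y)S_t(y)} .
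\end{equation}
Let $c_*\ge c\,w_t(y)S_t(y)$ be the largest conductance of an edge at $y$. The parent of $y$ is heavy, so $c_*\ge n^K$. Let $\mathcal C$ be the set of sites joined to $y$ inside its layer by edges of conductance at least $c_*$. Take an edge of largest conductance among those touching $\mathcal C$.

If this edge is not horizontal, then its endpoints $a,a'$ both lie in $\mathcal C$, and each is a heaviest neighbour of the other. Say $w_t(a)\ge w_t(a')$. Then $S_t(a)\le Cw_t(a)$ and $w_t(a)^2\ge c_*$, so \eqref{eq:flood} gives $w_t(a-1)\ge c\,w_t(a)$. In all cases, some $a\in\mathcal C$ lies on a horizontal edge of conductance at least $c\,c_*$.

Consider the horizontal line through $a$. For each $m\ge P$, \eqref{eq:order} with the mirror $L_m$ shows that its edge between the layers $m-1$ and $m$ has at least the conductance of its edge between $m$ and $m+1$. So $y$ is joined to $L_P$, through $a$, by at most $Cn$ edges of conductance at least $c\,c_*$. By \eqref{eq:order}, the reflected path has conductances at least as large. This proves \eqref{eq:res}.

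\smallskip
\emph{Proof of \eqref{eq:increments} for $t\le t_*$.} For $a\ge0$, let $s_a$ be the first time in $[s,t]$ at which $y$ has been visited and has weight larger than $a$, with $s_a:=t$ if there is none. Since the weight of $y^P$ dominates that of $y$ before $t_*$,
\[
\ell_{s,t}(y)-\ell_{s,t}(y^P)\le\int_0^\infty\big(\theta_{s_a,t}(y)-\theta_{s_a,t}(y^P)\big)\dd a .
\]
Put $\bar a:=\max(a,1)$ and $m:=\max(a,n^K)$. If $s_a<t$, then $S_{s_a}(y)\ge cm$, by \eqref{eq:S} and Proposition~\ref{prop:front}. So \eqref{eq:res} and \eqref{eq:fuel} give
\[
R_{s_a}(y,y^P)\le\frac{Cn}{\bar am},\qquad\theta_{s_a,t}(y)\le n\,\bar a^{-\kappa}.
\]
Apply \eqref{eq:sync} with $\eps=\bar a^{\kappa-1}m^{-\kappa/2}$. Using $\bar a\le m$, we find that the integrand is at most
\[
\eps\,n\,\bar a^{-\kappa}+\frac{Cn^3\log m}{\eps\,\bar am}\le\frac{Cn^3\log m}{\bar a\,m^{\kappa/2}} .
\]
Its integral is at most $Cn^{3-K\kappa/2}(\log n)^2\le1/n$.

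\smallskip
\emph{Proof that $t_*=\zeta_{P_0}$.} Otherwise $N_{t_*}(y)>N_{t_*}(y^P)$ for some $P\ge P_0$ and some $y$ with $\pi(y)>P$. By \eqref{eq:monotone}, $\sigma_y\le t_*<\zeta_P$. Hence $z_{\sigma_y}(y^P)\ge\mu$, whereas $z_{\sigma_y}(y)\le C\log n$. Sum \eqref{eq:increments} on $[\sigma_y,t_*]$ over the neighbours of $y$, noting that it is trivial for a neighbour in $L_P$. This gives
\[
z_{t_*}(y^P)-z_{t_*}(y)\ge\mu-C\log n .
\]
By \eqref{eq:uz}, $u_{t_*}(y^P)>u_{t_*}(y)$, a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Each spoiler forces the walk to spend time next to a site where $z<\mu$. We show that there are too few such sites to spoil all the mirrors.

Suppose that $z_T(x_0)<\mu$ for some $x_0$ with $|\pi(x_0)|\le\sqrt n$. Let $P\in[n/8,n/4]$. By Proposition~\ref{prop:front}(ii), the site $x_0^P$ is visited before the front passes $2P+\sqrt n+j+1$. So $P$ has a spoiler $y_P$, and its image $x_P:=y_P^P$ satisfies
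\[
-\sqrt n-j-1\le\pi(x_P)<n^{2/3}.
\]
During the interval $I_P:=[\tau_{\pi(y_P)-1},\zeta_P]$, the quantity $z(y_P)$ grows from $0$ to $E_{y_P,0}$. By \eqref{eq:increments}, $z(x_P)$ grows by at least $E_{y_P,0}-C/n$ during $I_P$. It is still less than $\mu$ at time $\zeta_P$.

The spoilers are distinct, by \eqref{eq:monotone}. So Lemma~\ref{lem:good}(b) shows that this growth is at least $\frac12n^{-1/10}$ for at least $n/10$ values of $P$. Among them, at least $cn^{1/3}$ share the same site $x_P=x$. For these values, $\pi(y_P)=2P-\pi(x)$ and
\[
I_P\subset[\tau_{\pi(y_P)-1},\tau_{\pi(y_P)+j+1}],
\]
so each instant belongs to at most $j+3$ of the intervals $I_P$. At the end of the last of them, $z(x)\ge cn^{1/3-1/10}>\mu$. This is a contradiction.

Thus $z_T(x)\ge(\log n)^2$ whenever $|\pi(x)|\le\sqrt n$, and \eqref{eq:uz} gives $N_T(x)\ge\log n$. Moreover, some site has weight at least $n^K$ at time $T$, so the walk has made at least $cn^{K/\alpha}\ge n^K$ steps. The case $T=\tau_{-n}$ is symmetric. Since $\G_n$ and the conclusions of Proposition~\ref{prop:front} hold with high probability, and $K$ is arbitrarily large, this proves (ii).

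Finally, for a fixed site $x$, (ii) gives $\Pp(N_\infty(x)\ge\log n)\to1$. Hence $N_\infty(x)=\infty$ almost surely, which is (i).
\end{proof}

\end{document}
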